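# ASYNCHRONOUS GATHERING AND CRASHES

Claude

*Autonomous unpublished manuscript*

Memoryless robots in the plane can be gathered at a point if they are asynchronous but reliable, and also if they may crash but act in rounds. Whether they can cope with asynchrony and crashes together, without a compass, has remained open. The natural meeting place, the Weber point, cannot be expressed by radicals. We construct a different point which is likewise unchanged as robots move toward it, but which is a piecewise rational function of their positions. For robots that share a sense of rotation and can count coincident robots, this gives asynchronous gathering under any number of crashes, from every configuration if the number $n$ of robots is odd and from every noncollinear one if $n$ is even. For even $n$ a second algorithm admits all distinct starting positions and tolerates $n-3$ crashes.

**1. Introduction.**

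1.1. *Contents.* The rest of this section reviews earlier work and states the results. Section 2 fixes the model and reduces gathering to the construction of a center. The construction is carried out in Section 3. The examples of Section 4 illustrate it and show that its domain cannot be enlarged. Section 5 gives an algorithm which also covers collinear starting positions, and Section 6 lists what is left open.

1.2. *Gathering, crashes and the Weber point.* The gathering problem for anonymous oblivious robots goes back to Suzuki and Yamashita (1999), whose robots are semi-synchronous, that is, they act in rounds. An asynchronous robot, by contrast, may be seen while moving and may act on an arbitrarily old observation. Cieliebak, Flocchini, Prencipe and Santoro (2012) solved the asynchronous problem for robots that never fail. Crashes were taken up by Agmon and Peleg (2006), who tolerate one in the semi-synchronous model. Bouzid, Das and Tixeuil (2013) tolerate any number in that model. They assume chirality (a common sense of rotation) and strong multiplicity detection (coincident robots can be counted). Bramas and Tixeuil (2015) removed the first assumption.

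Much less is known about asynchronous robots that crash. Bhagat, Gan Chaudhuri and Mukhopadhyaya (2016) gather them if they agree on a directed axis, and Maiti, Shukla, Chakraborty and Bhagat (2026) treat a grid with prescribed meeting nodes. Pattanayak, Mondal, Ramesh and Mandal (2017) point out that no fault-tolerant asynchronous algorithm is known without agreement on coordinates. They tolerate $\lfloor n/2\rfloor-2$ crashes for $n\ge 7$ with neither chirality nor exact counts. However, they require each move to begin at the instant of observation, use curved paths and exclude some symmetric starting positions.

The difficulty has a well-known source. The Weber point, which minimizes the sum of the distances to the robots, does not change when robots move straight toward it. Robots able to find it could gather from any noncollinear configuration, whatever the timing and the crashes [see Aspnes (2020), Section 34.2.3]. But already for five robots it is not expressible by radicals [Bajaj (1988)], and it is therefore not admitted as a solution [see, e.g., Bandettini, Luporini and Viglietta (2011)]. Algorithms which avoid it typically keep certain robots still as landmarks, and these may wait forever for a robot that has crashed.

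We show that the Weber point has a substitute which needs no root extraction at all. With the robot capabilities assumed by Bouzid, Das and Tixeuil (2013) we obtain the following in the fully asynchronous model.

(a) Any number of crashes can be tolerated from every configuration if $n$ is odd, and from every noncollinear configuration if $n$ is even (Corollary 3.7).

(b) If $n$ is even, $n-3$ crashes can be tolerated from every configuration of distinct points (Theorem 5.2).

To our knowledge, no earlier algorithm for these robots that is computable by radicals tolerates even one crash under full asynchrony. We do not remove the assumption of chirality, and (b) does not cover the case of only two survivors.

**2. A definition of gathering.** We identify the plane with $\mathbb C$. A configuration is a tuple $X=(x_1,\dots,x_n)$ of positions, not necessarily distinct, with $n\ge3$. We write
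$$\omega=2\pi/n,\qquad \zeta=e^{i\omega},$$
and denote by $G$ the group of similarities $x\mapsto ax+b$ with $a,b\in\mathbb C$, $a\ne0$.

All robots are initially idle, and each repeats the following cycle.

- *Look.* It obtains the multiset $gX$. Here $X$ is the configuration at that instant and $g\in G$ is chosen by an adversary so as to send the robot's own position to $0$.
- *Compute.* It obtains a destination from $gX$ alone, by a deterministic rule common to all robots.
- *Move.* It travels straight toward the destination. The adversary may end the move once the robot has covered a distance $\delta>0$, which is unknown to the robots.

The adversary chooses all speeds and delays, subject to there being finitely many Looks in any bounded time interval. A robot may *crash* at any moment, even during a move. It then stays where it is and remains visible. The other robots are *correct* and complete infinitely many cycles. The robots *gather* if from some time on all correct robots are at one fixed point.

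Our rules use only the four arithmetic operations, comparisons and the two constants $\cos\omega$ and $\sin\omega$. These depend on $n$ alone. They are expressible by complex radicals and so do not bring the Weber point within reach.

We call $X'$ a *contraction* of $X$ toward $z$ if $x_j'$ lies on the segment $[z,x_j]$ for every $j$. A *center* is a map $T$ from a set $\mathcal D$ of configurations to $\mathbb C$, independent of the labeling of the robots, such that for all $X\in\mathcal D$
$$gX\in\mathcal D\quad\text{and}\quad T(gX)=g(T(X))\qquad\text{for all } g\in G,\tag{2.1}$$
$$X'\in\mathcal D\quad\text{and}\quad T(X')=T(X)\qquad\text{for all contractions $X'$ of $X$ toward } T(X).\tag{2.2}$$
The usual argument for the Weber point applies to any center.

PROPOSITION 2.1. *Let $T$ be a center and let each robot take as its destination the value of $T$ at the configuration it sees. Then the robots gather from every $X\in\mathcal D$, however many of them crash.*

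PROOF. By (2.1) the destination does not depend on the local coordinates. If all destinations computed so far equal $T(X)$, then the current configuration is a contraction of $X$ toward $T(X)$. By (2.2) the next destination is again $T(X)$. Each correct robot therefore reaches $T(X)$ in finitely many cycles and stays there. □

**3. Balanced points.**

3.1. *Existence.* For $z\in\mathbb C$, a unit vector $u$ and $0\le\alpha<2\pi$ we define the closed sector
$$S(z,u,\alpha)=\{z+sue^{i\theta}: s\ge0,\ 0\le\theta\le\alpha\}.\tag{3.1}$$
The sector $S^\circ(z,u,\alpha)$ is defined in the same way with $0\le\theta<\alpha$. Let $N(A)$ be the number of robots in a set $A$. We call $u$ a *leading direction* at $z$ if
$$N(S(z,u,k\omega))\ge k+1,\qquad k=0,\dots,n-1.\tag{3.2}$$
In words, a ray which starts in the direction $u$ and turns counterclockwise meets robots at least as fast as it would meet the vertices of a regular $n$-gon centered at $z$. Rounding $\alpha/\omega$ gives, for leading $u$ and $0<\alpha<2\pi$,
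$$N(S(z,u,\alpha))>\alpha/\omega,\qquad N(S^\circ(z,u,\alpha))\ge\alpha/\omega.\tag{3.3}$$
If no robot is at $z$, the case $k=0$ shows that each leading direction points at a robot.

Let $\Lambda(z)=\Lambda_X(z)$ be the set of leading directions at $z$. We call $z$ *balanced* if $0\in\operatorname{conv}\Lambda(z)$ and write $B(X)$ for the set of balanced points. Clearly $B(gX)=g(B(X))$ for $g\in G$. Like the depth of Tukey (1975), the definition uses only the directions in which the robots are seen from $z$.

LEMMA 3.1. *Every configuration has a balanced point.*

PROOF. We first show that $\Lambda(z)\neq\varnothing$ for all $z$, by the argument of the cycle lemma [Dvoretzky and Motzkin (1947)]. Assign to each robot the angle at which it is seen from $z$, arbitrary for robots at $z$. Sort these angles as $\theta_1\le\dots\le\theta_n$ in $[0,2\pi)$ and put $\theta_{j+n}=\theta_j+2\pi$. Let $j$ maximize the periodic sequence $\theta_j-j\omega$. Then $\theta_{j+k}-\theta_j\le k\omega$ for all $k\ge0$, so $e^{i\theta_j}$ is leading.

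Condition (3.2) is closed in $(z,u)$, so $z\mapsto\operatorname{conv}\Lambda(z)$ has a closed graph. Let $D$ be a closed disc with all robots in its interior and let $U$ be the closed unit disc. The map
$$(z,w)\mapsto \Big(\operatorname*{arg\,max}_{y\in D}\langle w,y\rangle\Big)\times\operatorname{conv}\Lambda(z)$$
sends points of $D\times U$ to nonempty convex subsets of $D\times U$ and has a closed graph. By Kakutani (1941) it has a fixed point $(z,w)$.

Suppose $w\ne0$. Then $z$ is the boundary point of $D$ with outward normal $w$. Every $u\in\Lambda(z)$ points at a robot, so $\langle u,w\rangle<0$. This contradicts $w\in\operatorname{conv}\Lambda(z)$. Hence $w=0$ and $z$ is balanced. □

3.2. *Uniqueness.* From now on "the axis" means the real axis. For real $y$ we put
$$H^+(y)=\{\operatorname{Im}x>0\}\cup[y,\infty),\qquad H^-(y)=\{\operatorname{Im}x<0\}\cup(-\infty,y].$$
These are the sectors $S^\circ(y,1,\pi)$ and $S^\circ(y,-1,\pi)$.

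LEMMA 3.2. *Let $z<z'$ be real balanced points. Then no leading direction at $z$ has positive imaginary part, none at $z'$ has negative imaginary part, and $\pm1$ are leading at both points. Moreover $n$ is even, and $H^-(z)$ and $H^+(z')$ contain $n/2$ robots each.*

PROOF. Suppose that $e^{i\beta}\in\Lambda(z)$ with $0<\beta<\pi$. As $z'$ is balanced, $\Lambda(z')$ is not contained in $\{e^{i\theta}:0<\theta\le\pi\}$. It thus contains some $e^{i\gamma}$ with $-\pi<\gamma\le0$. Put $\alpha=\beta-\gamma$.

A point $x$ of $S(z',e^{i\gamma},\alpha)$ satisfies $x=z'$ or $\arg(x-z')\in[\gamma,\beta]$. Adding the positive number $z'-z$ to $x-z'$ moves any nonzero argument in $(-\pi,\pi)$ strictly toward $0$. Hence $x\neq z$ and $\arg(x-z)\in[\gamma,\beta)$. The sectors
$$S(z',e^{i\gamma},\alpha)\qquad\text{and}\qquad S^\circ(z,e^{i\beta},2\pi-\alpha)$$
are therefore disjoint. By (3.3) they contain more than $n$ robots between them, which is impossible.

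So $\Lambda(z)$ lies in the closed lower half-plane. Its convex hull contains $0$, which forces $\pm1\in\Lambda(z)$. A half-turn gives the claims for $z'$. Finally, $H^-(z)$ and $H^+(z')$ are disjoint, and by (3.3) each contains at least $n/2$ robots. □

Let $n=2m$. A *division* of $X$ is a partition of the robots into sets $L$ and $R$ of size $m$ such that some real $y$ satisfies both of the following for $k=0,\dots,m-1$:
$$S(y,-1,k\omega)\text{ contains at least $k+1$ robots of }L,\tag{3.4}$$
$$S(y,1,k\omega)\text{ contains at least $k+1$ robots of }R.\tag{3.5}$$
For fixed $k$ these sectors are closed and nested in $y$. The real solutions of (3.4) thus form a half-line $[l,\infty)$ and those of (3.5) a half-line $(-\infty,r]$, where $l\le r$. The case $k=0$ shows that both $L$ and $R$ have a robot on the axis. The case $k=m-1$ shows that
$$L\subset H^-(l),\qquad R\subset H^+(r).\tag{3.6}$$

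THEOREM 3.3. *If $n$ is odd, $B(X)$ is a single point. If $n$ is even and $X$ has a division, then $B(X)=[l,r]$. If $B(X)$ contains two real points, then $X$ has exactly one division.*

PROOF. The first claim follows from Lemmas 3.1 and 3.2, since a similarity makes any two points real.

Suppose $X$ has a division and let $y\in[l,r]$. For $k<m$ the sector $S(y,1,k\omega)$ contains $k+1$ robots of $R$. For $k\ge m$ it contains all of $R$ as well as $S(y,-1,(k-m)\omega)$, and hence $k-m+1$ robots of $L$. So $1\in\Lambda(y)$, and likewise $-1\in\Lambda(y)$. This gives $[l,r]\subset B(X)$.

Conversely let $y\ne l$ be balanced. By Lemma 3.2 there is a side of the line through $l$ and $y$ into which no leading direction at $l$ points. As $\pm1\in\Lambda(l)$, this line is the axis, and then $\pm1\in\Lambda(y)$. If $y>r$, the set $H^+(y)$ contains no robot of $L$, so $1\in\Lambda(y)$ implies (3.5). This contradicts $y>r$. The case $y<l$ is symmetric.

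Finally let $z<z'$ be real and balanced. Let $L$ and $R$ consist of the robots in $H^-(z)$ and $H^+(z')$. By Lemma 3.2, (3.4) holds at $z$ and (3.5) at $z'$, so this is a division. Any division has $l<r$ and is then determined by (3.6). □

Thus $B(X)$ is always a point or a segment. In the second case we place the segment on the axis by a similarity. The two ways of orienting it differ by a half-turn, which exchanges the roles of $L$ and $R$.

3.3. *A center.* Balanced points behave well under contractions.

LEMMA 3.4. *If $z\in B(X)$ and $X'$ is a contraction of $X$ toward $z$, then $z\in B(X')\subset B(X)$. If $B(X')$ is not a single point, $X$ and $X'$ have the same division.*

PROOF. A robot moving toward $z$ cannot leave a sector with apex $z$. Hence $\Lambda_X(z)\subset\Lambda_{X'}(z)$ and $z\in B(X')$.

Let $y$ be another point of $B(X')$. We may assume $z=0<y$. By Lemma 3.2 no member of $\Lambda_{X'}(0)$ has positive imaginary part. The same then holds for $\Lambda_X(0)$, and as $0\in B(X)$ we obtain $-1\in\Lambda_X(0)$.

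Let $(L,R)$ be the division of $X'$, so that (3.5) holds at $y$ in $X'$. Undoing the contraction multiplies the position of each robot of $R$ by a real factor of at least $1$, and such a factor maps each sector in (3.5) into itself. So (3.5) holds at $y$ in $X$ as well. In particular no robot of $R$ lies in $H^-(0)$ in $X$, and $-1\in\Lambda_X(0)$ gives (3.4) at $0$. Hence $(L,R)$ is a division of $X$ with $l\le0<y\le r$, and $y\in B(X)$. □

We call $X$ *split* if $n$ is even, the robots are collinear and the two middle robots are at different points. Taking the two halves as $L$ and $R$, we see from Theorem 3.3 and (3.6) that $X$ is split exactly when $B(X)$ is a proper segment whose line contains all robots.

Let $X$ not be split. If $B(X)$ is a single point, we call this point $T(X)$. Otherwise, with the convention $\arg0=0$, we put for $y\in[l,r]$
$$\rho(y)=\max_{x\in R}\arg(x-y),\qquad\lambda(y)=\max_{x\in L}\arg(y-x),\qquad h=\rho-\lambda.\tag{3.7}$$
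By (3.6) all these angles lie in $[0,\pi)$. If $R$ lies on the axis then $\rho\equiv0$, and otherwise $\rho$ is positive, continuous and strictly increasing. Likewise $\lambda$ is either identically zero or positive, continuous and strictly decreasing. Some robot is off the axis, so $h$ is strictly increasing. We define
$$T(X)=\operatorname*{arg\,min}_{y\in[l,r]}|h(y)|.\tag{3.8}$$

THEOREM 3.5. *The map $T$ is a center on the set of all configurations that are not split.*

PROOF. Reversing the axis exchanges $\rho$ and $\lambda$ and preserves $|h|$. So $T$ is well defined and (2.1) holds.

Let $X'$ be a contraction of $X$ toward $z=T(X)$. If $B(X')=\{z\}$, then $X'$ is not split and $T(X')=z$. Otherwise let $y\ne z$ be any point of $B(X')$ and orient the axis so that $y>z$. By Lemma 3.4, $y\in B(X)$ and the divisions agree. We mark the functions (3.7) for $X'$ with a prime.

Since $z<y\le r$, definition (3.8) gives $h(z)\ge0$. As $\rho(z)$ and $\lambda(z)$ are not both zero, $\rho(z)>0$. In $X'$ the set $R$ lies in $H^+(y)$, so none of its robots has reached $z$ and $\rho'(z)=\rho(z)>0$. In particular $X'$ is not split. Each robot of $L$ has either kept its direction from $z$ or reached $z$, so $\lambda'(z)\le\lambda(z)$. Hence
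$$h'(y)>h'(z)\ge h(z)\ge0$$
and $y\ne T(X')$. As $y$ was arbitrary, $T(X')=z$. □

3.4. *Computation.* It remains to show that the robots can find $T$.

THEOREM 3.6. *The set $B(X)$ and, if $X$ is not split, the point $T(X)$ can be computed from the coordinates of the robots and $\cos\omega,\sin\omega$ by a number of arithmetic operations and comparisons that is polynomial in $n$.*

PROOF. We first show how to test whether a given point $z$ is balanced. It is if all robots are at $z$. Otherwise let $E$ be the set of directions of the vectors $\zeta^k(x_j-z)$ with $x_j\ne z$ and $0\le k<n$. The counts in (3.2) are constant on each open arc between consecutive members of $E$. These arcs have length at most $\omega<\pi$, and $\Lambda(z)$ is closed. So every leading direction is a positive combination of members of $\Lambda(z)\cap E$, and $z$ is balanced if and only if $0\in\operatorname{conv}(\Lambda(z)\cap E)$. Both (3.2) and this condition can be checked by signs of inner products and determinants, without normalizing any vector.

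Now let $z$ be an extreme point of $B(X)$ which is not occupied by a robot. We claim that there are robots at points $a,b,c$ such that $z\in\operatorname{conv}\{a,b,c\}$ and such that their directions from $z$ are distinct and differ by multiples of $\omega$.

If $u$ and $ue^{i\alpha}$ are distinct leading directions, the sectors $S^\circ(z,u,\alpha)$ and $S^\circ(z,ue^{i\alpha},2\pi-\alpha)$ have no robot in common. By (3.3) the first contains exactly $\alpha/\omega$ robots, so $\alpha$ is a multiple of $\omega$. If $\Lambda(z)$ has at least three members, the claim follows from Carathéodory's theorem. Otherwise we may assume that $z$ is real and $\Lambda(z)=\{\pm1\}$, and we take $a$ and $b$ in these two directions. If no robot off the axis were seen from $z$ at a multiple of $\omega$, then $\pm1$ would be leading at all real points near $z$, and $z$ would not be extreme. This provides $c$.

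By the claim there are $j,k\in\{1,\dots,n-1\}$ for which $(z-b)/(z-a)$ and $(z-c)/(z-a)$ are positive multiples of $\zeta^j$ and $\zeta^k$. With $w=1/(z-a)$ we obtain
$$\operatorname{Im}\big(\zeta^{-j}(1+(a-b)w)\big)=0,\qquad\operatorname{Im}\big(\zeta^{-k}(1+(a-c)w)\big)=0.\tag{3.9}$$
These are two linear equations for the two real coordinates of $w$. They are singular only if the cross ratio
$$\frac{(a-b)(z-c)}{(a-c)(z-b)}$$
is real, that is, only if $a,b,c,z$ lie on a line or a circle. A line is excluded by the three distinct directions. A circle is excluded by $z\in\operatorname{conv}\{a,b,c\}$.

We therefore list the robot positions and the points $a+1/w$ given by the nonzero solutions of the $O(n^5)$ nonsingular systems (3.9). The set $B(X)$ is the convex hull of those that pass the test.

Finally suppose $B(X)=[l,r]$ with $l<r$. Then $T(X)=l$ if $h(l)\ge0$ and $T(X)=r$ if $h(r)\le0$. Otherwise $T(X)$ is the zero of $h$, which by (3.7) is a point where a segment from a robot of $L$ to a robot of $R$ crosses the axis. There are at most $m^2$ such points, and the sign of $h$ at a given point is decided by determinants. □

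Proposition 2.1 and Theorems 3.5 and 3.6 give the first main result.

COROLLARY 3.7. *For every $n\ge3$ there is an algorithm, using only arithmetic, comparisons and the constants $\cos\omega$ and $\sin\omega$, which gathers $n$ asynchronous robots from every configuration that is not split, however many of them crash.*

**4. Examples.**

4.1. *Three robots.* Consider a triangle whose angles are all less than $2\pi/3$. From its Fermat point the vertices are seen in three directions $\omega=2\pi/3$ apart. All three are leading, so $T(X)$ is the Fermat point.

4.2. *Regular directions.* Suppose $X$ is not split and the multiset of directions from $z$ to the robots not at $z$ is invariant under a nontrivial rotation. Then so is $\Lambda(z)$, and $z$ is balanced. If $B(X)$ is a proper segment, Lemma 3.2 shows that the rotation is a half-turn, whence $h(z)=0$. In either case $T(X)=z$. The biangular configurations, which Cieliebak, Flocchini, Prencipe and Santoro (2012) treat separately, are of this kind.

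4.3. *Reflections.* Let $n=5$. Place one robot at $1$, two at $s\zeta$ and two at $s'\zeta^3$, where $s,s'>0$ satisfy $|s\zeta-1|=|s'\zeta^3-1|=2$. The directions $1,\zeta,\zeta^3$ are leading at $0$, so $T(X)=0$. The configuration has a mirror axis through $1$. This axis misses $0$, because the two double points are seen from $0$ at the unequal angles $\omega$ and $2\omega$ from the direction $1$. Thus $T$ is not the Weber point, and it does depend on chirality.

4.4. *Split configurations.* The exception in Theorem 3.5 is forced by equivariance, regardless of computability.

PROPOSITION 4.1. *No center has a split configuration in its domain.*

PROOF. Let $X$ be split and suppose that some center takes the value $z$ at $X$.

If $z$ is on the line of the robots, one of the two open rays from $z$ contains at least $n/2$ of them. Contract $n/2$ of these to a common point $z'\ne z$ and all other robots to $z$. The half-turn exchanging $z$ and $z'$ preserves the resulting multiset, which contradicts (2.1) and (2.2).

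Suppose $z$ is at distance $d>0$ from the line. Take a circle of diameter less than $d$ which passes through $z$, has its tangent there parallel to the line and lies on the side of the robots. Contract each robot to the point $y_j\ne z$ where its ray from $z$ meets the circle, and call the result $Y$. Its center is $z$.

Let $z'\ne z$ be a point of the circle close to $z$. By the inscribed angle theorem $(y_j-z)/(y_j-z')$ has the same argument $\beta$ for all $j$. Put $g(x)=z+e^{i\beta}(x-z')$. Then $g(y_j)$ lies on the ray from $z$ through $y_j$, at distance less than $d$ from $z$. So $gY$ is also a contraction of $X$ toward $z$ and has center $z=g(z')$. By (2.1) its center is $g(z)$, a contradiction. □

**5. Gathering from all distinct positions.**

5.1. *The algorithm.* Let $n=2m\ge4$. To cover collinear starting positions we combine balanced points with three familiar devices. Outer robots serve as landmarks and a multiple point serves as a signal [Cieliebak, Flocchini, Prencipe and Santoro (2012)]. A robot whose way is blocked steps aside [Agmon and Peleg (2006), Bouzid, Das and Tixeuil (2013)].

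If $B(X)$ is a single point $t$, then $t$ is the *target* and every robot heads for it. Otherwise let $B(X)=[l,r]$ with division $(L,R)$. Let $p\ge1$ and $q\ge1$ be the numbers of robots of $L$ and of $R$ on the axis. Let $a$ and $b$ be the leftmost and rightmost occupied points of the axis.

We call $l$ *marked* if at least two robots are at $l$, or if $p\ge2$ and $q=1$. Symmetrically, $r$ is marked if at least two robots are at $r$, or if $q\ge2$ and $p=1$. The target $t$ is chosen as follows.

- (T1) If exactly one of $l$ and $r$ is marked, $t$ is that point.
- (T2) If $p=q=1$, then $t=T(X)$. Here neither point is marked and $X$ is not split.
- (T3) In all other cases $t$ is the point of $[l,r]$ nearest to $(a+b)/2$.

A robot at $x$ then follows the first of these rules that applies.

- (M1) It *waits* if (T3) was used and either $x=a$ and $t<r$, or $x=b$ and $t>l$.
- (M2) It *sidesteps*, that is, heads for $t+\zeta(x-t)/2$, if $x$ is real, another robot lies strictly between $t$ and $x$, and either $x>t$ and $t<r$, or $x<t$ and $t>l$.
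- (M3) It heads for $t$.

The rules do not depend on the orientation of the axis, and by Theorem 3.6 they use only the permitted operations.

5.2. *Correctness.* We first check that sidesteps do not disturb the balanced points.

LEMMA 5.1. *Let $(L,R)$ be a division and $t\in[l,r]$. Suppose that from then on every move is directed toward $t$ or is a sidestep about $t$, and that each of $L$ and $R$ always has a robot on the axis. Then $(L,R)$ remains a division, $l$ does not decrease, $r$ does not increase and $l\le t\le r$. A robot off the axis can reach the axis only at $t$.*

PROOF. The last claim is clear. For the others it is enough to take $t=0$ and to consider $R$, whose robots stay in $H^+(0)$. Let $1\le k\le m-1$. A point $x$ of the closed upper half-plane lies in $S(y,1,k\omega)$ if and only if
$$s_k(x):=\operatorname{Re}x-\operatorname{Im}x\,\cot k\omega\ge y.$$
A move toward $0$ multiplies $s_k$ by a factor in $[0,1]$. During a sidestep from $x>0$ the value of $s_k$ moves linearly from $x$ toward $x(\cos\omega-\sin\omega\cot k\omega)/2$. This number lies in $[0,x]$ because $|\cot k\omega|\le\cot\omega$. So no robot of $R$ leaves $S(0,1,k\omega)$, and none enters $S(y,1,k\omega)$ for any $y>0$.

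For $k=0$, the ray $[0,\infty)$ always contains a robot of $R$ by assumption, and no robot enters $[y,\infty)$ for $y>0$. Thus (3.5) remains true at $0$ and cannot become true at any $y>0$. □

THEOREM 5.2. *Let $n\ge4$ be even and let the initial positions be distinct. The algorithm of Section 5.1 gathers the robots if at most $n-3$ of them crash. If no four initial positions are collinear, it does so for any number of crashes.*

PROOF. Let $t$ be the initial target. If initially $B(X)=\{t\}$, this persists by Lemma 3.4, and we conclude as in Proposition 2.1. Otherwise we fix the initial axis and division $(L,R)$. Let $f_R$ be the initially leftmost robot of $R$ on the axis, and $f_L$ the initially rightmost robot of $L$ on the axis.

We show by induction over the times of the Looks that $(L,R)$ is always a division, that the target is always $t$, and that $f_L$ and $f_R$ never sidestep. Assume this for all Looks before time $\tau$. Then $f_L$ and $f_R$ are still on the axis, so Lemma 5.1 applies on $[0,\tau]$. By Theorem 3.3 the balanced points at each of these times form the current interval $[l,r]\ni t$. If $l=r$ at time $\tau$ there is nothing more to prove, so suppose that $l<r$.

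As long as $t<r$, no robot of $R$ is at $t$ by (3.6), so $q$ cannot increase. During this period every robot of $R$ on the axis other than $f_R$ sees $f_R$ between itself and $t$, and so waits or sidesteps. If it is still on the axis, it is at its initial position, to the right of $f_R$. Hence
$$\text{while $t<r$: $q$ does not increase, at most one robot is at $r$, and $f_R$ does not sidestep.}\tag{5.1}$$
The symmetric statement holds while $t>l$. Since (M2) applies to $R$ only while $t<r$ and to $L$ only while $t>l$, this proves the claim about $f_L$ and $f_R$. It remains to identify the target at time $\tau$.

*Case 1: initially $p\ge2$ and $q=1$, or vice versa.* Take the first alternative. Then $t=l$ initially, so $l=t<r$ throughout $[0,\tau]$. By (5.1) we still have $q=1$. No robot of $L$ has sidestepped, so $p\ge2$. Only $l$ is marked, and (T1) gives $t$.

*Case 2: initially $p=q=1$.* By (5.1) and its counterpart no robot has sidestepped. The configuration is thus a contraction of the initial one toward $t$. If still $p=q=1$, then (T2) gives $t$ by Theorem 3.5. Otherwise a robot from off the axis, say of $L$, has reached $t$. Then $l=t<r$ by (3.6), and $p\ge2$, $q=1$. So (T1) gives $t$.

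*Case 3: initially $p,q\ge2$.* Let $e_L\ne f_L$ and $e_R\ne f_R$ be the robots initially at $a$ and $b$, and let $o$ be their initial midpoint. The target $t$ was chosen by (T3).

While $l<t<r$, no earlier Look can have used (T1), as its target was $t$. Nor can it have used (T2) before $e_L$ and $e_R$ had moved. So both of these robots wait at every Look in this period. If $l<t<r$ still holds at time $\tau$, then $a$ and $b$ are unchanged and $p,q\ge2$. By (5.1) and its counterpart nothing is marked, and (T3) gives $o=t$.

Otherwise we may assume by symmetry that $l=t<r$ at time $\tau$. Then $t<r$ throughout $[0,\tau]$, and the initial choice of $t$ shows that $o\le t$. The robot $e_L$ has never sidestepped, since that requires $l<t$, when it waits. So $p\ge2$ throughout, and by (5.1) the point $r$ has never been marked. If $l$ is marked at time $\tau$, then (T1) gives $t$.

If $l$ is not marked at time $\tau$, it never has been. Indeed $q$ has not increased, no robot leaves $t$, and while $l<t$ at most one robot is at $l$. So every Look has used (T3) and $e_L$ has always waited. Hence $a$ is unchanged, while $b$ has not increased. This gives $(a+b)/2\le o\le t=l$, and (T3) gives $t$. The induction is complete.

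We turn to termination. A robot sidesteps at most once, and a robot at $t$ stays there. A correct robot that waits only finitely often therefore reaches $t$. In Cases 1 and 2 the rule (T3) is never used and nobody waits. Case 3 requires four collinear initial positions, so the second assertion follows.

In Case 3 we have seen that whenever (T3) is used with $t<r$, the robot $e_L$ has not moved, and it is then alone at $a$. The symmetric statement holds for $e_R$. So only these two robots ever wait. Once two robots are at $t$, either $l=r$ or $t$ is the only marked endpoint, and nobody waits again. It thus suffices to show that two robots reach $t$.

This is clear if two robots other than $e_L$ and $e_R$ are correct. If not, then as at least three robots are correct, they are $e_L$, $e_R$ and one more, say in $L$. The latter reaches $t$, and then $l=t$ by (3.6). From that time on $e_R$ does not wait, so it reaches $t$ as well. □

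**6. Final remarks.** The Weber point is useful for gathering because its defining condition depends only on the directions of the robots. Its algebraic complexity is a separate matter. Balanced points also depend only on directions, but each extreme one is fixed by at most three robots, while the others enter through inequalities. For odd $n$ this removes all phases and waiting from the algorithm. It carries the theorem of Bouzid, Das and Tixeuil (2013) over to asynchronous robots with the same capabilities, the same starting configurations and the same number of crashes.

For even $n$ one case remains. Corollary 3.7 allows any number of crashes but no split start. Theorem 5.2 allows a split start with distinct positions but may need three correct robots. We do not know whether two correct robots can always gather from such a start. Proposition 4.1 shows that no center will do this, but it does not exclude other algorithms.

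We have also used both chirality and strong multiplicity detection. The first is needed for $T$ by Section 4.3, and the second for the counts in (3.2). In particular it is open whether some center which is equivariant under reflections as well can be expressed by radicals. By Proposition 2.1 such a center would make chirality unnecessary on its domain.
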